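\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\dd{\textnormal{d}}

\title[Large deviations for the absorption time via dust processes]
{Large deviation principle for the absorption time of the Beta-coalescent via dust processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of V\'echambre's large deviation principle for the
absorption time of the Beta$(a,b)$-coalescent with $a>1$, and for the time at
which fewer than $k$ blocks remain. A coupling confines the number of blocks,
up to an additive constant, between two processes whose marginals are mixed
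binomial. The result then follows from a union bound and Cram\'er's theorem.
The form of the Beta density is not used, so the proof applies to every
$\Lambda$-coalescent with dust whose subordinator has a finite exponential
moment.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Lambda$ be a finite non-zero measure on $(0,1)$ and put
$\nu(\dd r):=r^{-2}\Lambda(\dd r)$. Integrals in $r$ are always over $(0,1)$.
The $\Lambda$-coalescent $(\Pi^n_t)_{t\ge0}$ of Pitman \cite{pitman} and
Sagitov \cite{sagitov} is the Markov chain on partitions of $\{1,\ldots,n\}$
that starts from singletons and in which, among $j$ blocks, each group of
$i\ge2$ blocks merges at rate
\begin{align}
\lambda_{j,i}:=\int r^{i}(1-r)^{j-i}\,\nu(\dd r). \label{rates}
\end{align}
It is \textit{consistent}: its restriction to any $k$ of the integers is a
$\Lambda$-coalescent started with $k$ blocks \cite{pitman}. The
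Beta-coalescent is obtained for
$\Lambda(\dd r)=\beta_{a,b}(\dd r):=r^{a-1}(1-r)^{b-1}\dd r$, where $a,b>0$.

For $k\ge2$ let $T_n^k:=\inf\{t\ge0:|\Pi^n_t|<k\}$. The \textit{absorption
time} $\tau_n:=T_n^2$ is the age of the most recent common ancestor of a
sample of size $n$. Kersting and Wakolbinger \cite{kw} proved that
\begin{align*}
\frac{\tau_n}{\log n}\overset{\P}{\underset{n\to\infty}{\longrightarrow}}\frac1\mu,
\qquad\text{where}\quad\mu:=\int|\log(1-r)|\,\nu(\dd r),
\end{align*}
and central limit theorems can be found in \cite{gim08,gim11,kw}. For the
Beta-coalescent with $a>1$, V\'echambre \cite{vech} obtained a large deviation
principle for $T_n^k/\log n$. His proof finds the growth exponents of Laplace
transforms of integral functionals, by comparison with quotients of Gamma
functions and by asymptotic expansions carried out separately for $a<2$, $a=2$
and $a>2$. The G\"artner--Ellis theorem then gives the result except on the
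affine part of the rate function. For that part the analysis is repeated
conditionally on a visit to the state $k$.

The purpose of this paper is to prove the same theorem directly, by comparing
the coalescent with its \textit{dust}, that is, with the initial blocks that
no event has yet touched. The subordinator that governs the dust goes back to
\cite{pitman}. Bounding the number of blocks from below by the dust, and
restarting the coalescent when the dust runs out, are ideas of Gnedin, Iksanov
and M\"ohle \cite[Lem.~4.1]{gim08}, extended to infinite $\nu$ by Gnedin,
Iksanov and Marynych \cite{gim11}. These papers, like \cite{ksw,kw}, bound the
error of the subordinator approximation in probability, which does not suffice
for large deviations. What we add is an upper bound that holds on every path:
the number of blocks exceeds the dust of a slightly thinned measure by at most
a constant. The other results of \cite{vech}, on general integral functionals
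and on the case $a\le1$, are not considered here.

Throughout, the total jump rate in the presence of $k$ blocks is denoted by
\begin{align*}
\lambda_k:=\int\big(1-(1-r)^k-kr(1-r)^{k-1}\big)\,\nu(\dd r).
\end{align*}

\section{Main results}

\subsection{Large deviation principle for the absorption time}\label{secmain}

We first recall the rate function of \cite{vech}. For $a>1$, $b>0$ and $y>-b$,
set
\begin{equation*}
L_{a,b}(y):=\begin{cases}
\dfrac{\Gamma(a)}{(2-a)(a-1)}\left(\dfrac{\Gamma(b+y)}{\Gamma(a+b+y-2)}
-\dfrac{\Gamma(b)}{\Gamma(a+b-2)}\right)&\text{if }a\ne2,\\[3mm]
\dfrac{\Gamma'(b+y)}{\Gamma(b+y)}-\dfrac{\Gamma'(b)}{\Gamma(b)}&\text{if }a=2,
\end{cases}
\end{equation*}
where $1/\Gamma$ is zero at the poles of $\Gamma$. This function is increasing
(see Appendix \ref{appbeta}). Let $\zeta_{a,b}$ be its inverse, extended by
$+\infty$ to the right of the range of $L_{a,b}$. Let
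$\mathcal I_{a,b}(x):=\sup_{\theta\in\R}(\theta x-\zeta_{a,b}(\theta))$ and
$x_k:=\zeta_{a,b}'(\lambda_k)$, and define
\begin{equation*}
\mathcal I^k_{a,b}(x):=\begin{cases}
\mathcal I_{a,b}(x)&\text{if }x\le x_k,\\
\mathcal I_{a,b}(x_k)+\lambda_k(x-x_k)&\text{if }x\ge x_k.
\end{cases}
\end{equation*}

\begin{theo}[{\cite[Thms.~2.1 and 2.2]{vech}}]\label{thmbeta}
Let $\Lambda=\beta_{a,b}$ with $a>1$ and $b>0$, and let $k\ge2$. Then
$T_n^k/\log n$ satisfies a large deviation principle with speed $\log n$ and
good rate function $I=\mathcal I^k_{a,b}$. That is, for $F\subset\R$ closed
and $G\subset\R$ open,
\begin{align}
\limsup_{n\to\infty}\frac1{\log n}\log\P\left(\frac{T_n^k}{\log n}\in F\right)
&\le-\inf_{F}I,\label{ldpupper}\\
\liminf_{n\to\infty}\frac1{\log n}\log\P\left(\frac{T_n^k}{\log n}\in G\right)
&\ge-\inf_{G}I.\label{ldplower}
\end{align}
\end{theo}

We prove this for a larger class of measures. From now on we assume only that
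\begin{align}
\int r(1-r)^{-\eta}\,\nu(\dd r)<\infty\quad\text{for some }\eta>0,\label{hyp}
\end{align}
which holds for $\beta_{a,b}$ with $a>1$ by taking $\eta<b$. Define
\begin{align*}
\Phi(y):=\int\big(1-(1-r)^y\big)\,\nu(\dd r)\in[-\infty,\infty),\qquad y\in\R.
\end{align*}
This function is concave, and it is finite on $[-\eta,\infty)$.
Differentiation under the integral shows that $\Phi'>0$ and $\Phi''<0$ in the
interior of $\{\Phi>-\infty\}$, and that $\Phi'(0)=\mu$. Since
$\Phi(0)=0<\lambda_k<\Phi(k)$, there is a unique $y_k\in(0,k)$ with
$\Phi(y_k)=\lambda_k$. We put $x_k:=1/\Phi'(y_k)>1/\mu$ and
\begin{align}
I_k(x):=\sup\{x\Phi(y)-y:\ y\le y_k,\ \Phi(y)>-\infty\}\quad\text{for }x\ge0,
\label{defI}
\end{align}
with $I_k(x):=\infty$ for $x<0$.

\begin{theo}\label{thmgeneral}
Assume \eqref{hyp} and let $k\ge2$. Then $I_k$ is a good rate function, and
\eqref{ldpupper} and \eqref{ldplower} hold with $I=I_k$.
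\end{theo}

For $\Lambda=\beta_{a,b}$ one has $\Phi=L_{a,b}$ on $(-b,\infty)$, the two
definitions of $x_k$ agree, and $I_k=\mathcal I^k_{a,b}$ (Appendix
\ref{appbeta}). Thus Theorem \ref{thmgeneral} contains Theorem \ref{thmbeta}.

\subsection{Comparison with dust processes}\label{secdust}

Let $\rho\le\nu$ be a non-zero measure, and consider a Poisson point process
on $(0,\infty)\times(0,1)$ with intensity $\dd s\,\rho(\dd r)$. Start with $n$
particles and, at each atom $(s,r)$, remove every remaining particle
independently with probability $r$. We call the number $D_t$ of particles left
at time $t$ the \textit{$\rho$-dust process}. It is the Markov chain that
jumps from $j$ to $j-i$ at rate
\begin{align}
\binom ji\int r^i(1-r)^{j-i}\,\rho(\dd r),\qquad1\le i\le j.\label{dustrates}
\end{align}
Let $\sigma_n^k(\rho):=\inf\{t\ge0:D_t<k\}$. We use the measure $\nu$ itself
and the measures
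\begin{align*}
\nu_m(\dd r):=\big(1-(1-r)^m\big)\,\nu(\dd r),\qquad m\ge1,
\end{align*}
which increase to $\nu$.

\begin{theo}\label{thmcomp}
Let $n\ge k\ge2$ and $m\ge1$. Put $c_m:=\lambda_k^{-1}\log\binom{m+k}{k}$, and
let $e_k$ be exponential with rate $\lambda_k$ and independent of
$\sigma_n^k(\nu_m)$. For all $s,t\ge0$,
\begin{align}
\P(T_n^k>t+s)&\ge\P\big(\sigma_n^k(\nu)>t\big)\,e^{-\lambda_ks},\label{complow}\\
\P(T_n^k>t)&\le\P\big(\sigma_n^k(\nu_m)+e_k+c_m>t\big).\label{compup}
\end{align}
\end{theo}

In words, $T_n^k$ behaves like the lifetime of the dust plus an exponential
time, and the latter produces the affine part of $I_k$. This agrees with the
interpretation of that part given in \cite{vech}. The strategy behind
\eqref{complow}, a deviation of the subordinator followed by a period without
merger, also appears in \cite{vechmass} in the study of the largest block.

\subsection{Organization of the paper}
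Section \ref{seccomp} estimates the tails of $\sigma_n^k(\rho)$ and proves
Theorem \ref{thmcomp}. Section \ref{secldp} deduces Theorem \ref{thmgeneral}.
Appendix \ref{apprate} records the shape of $I_k$, and Appendix \ref{appbeta}
identifies it in the Beta case.

\section{Comparison with dust processes}\label{seccomp}

\subsection{Basic properties}

Fix $\rho$ as in Section \ref{secdust} and let
$\Phi_\rho(y):=\int(1-(1-r)^y)\rho(\dd r)$. Summing over the atoms $(s,r)$
defines a subordinator $S_t:=-\sum_{s\le t}\log(1-r)$. Given the atoms, the
particles survive up to time $t$ independently, each with probability
$e^{-S_t}$. Together with Campbell's formula, this gives
\begin{align}
D_t\sim\mathrm{Bin}(n,e^{-S_t})\ \text{ given }S,\qquad
\E[e^{-yS_t}]=e^{-t\Phi_\rho(y)}\quad(y\in\R,\ t>0).\label{binomial}
\end{align}
Note that $\{\sigma_n^k(\rho)>t\}=\{D_t\ge k\}$.

\begin{lemma}[upper bounds]\label{lemupper}
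For $n\ge k$ and $t\ge0$,
\begin{align}
\P(\sigma_n^k(\rho)>t)&\le n^ye^{-t\Phi_\rho(y)}
&&\text{if }0\le y\le k,\label{dustup1}\\
\P(\sigma_n^k(\rho)\le t)&\le C\,n^ye^{-t\Phi_\rho(y)}
&&\text{if }y\le0\text{ and }\Phi_\rho(y)>-\infty,\label{dustup2}
\end{align}
where $C$ depends only on $k$ and $y$.
\end{lemma}

\begin{proof}
Let $B\sim\mathrm{Bin}(n,q)$ with $q>0$. For $0\le y\le k$, a union bound
gives $\P(B\ge k)\le1\wedge(nq)^k\le(nq)^y$. For $y\le0$ we have
$\P(B<k)\le e^k\E[e^{-B}]\le e^ke^{-nq/2}\le C(nq)^y$. Take $q=e^{-S_t}$ and
use \eqref{binomial}.
\end{proof}

For the matching lower bounds we use Cram\'er's theorem in the following form
(see \cite{cerfpetit}, or \cite[Sec.~2.2.1]{dz}). If $Y_1,Y_2,\ldots$ are
i.i.d.\ real random variables and $z\in\R$, then
\begin{align}
\lim_{j\to\infty}\frac1j\log\P(Y_1+\cdots+Y_j\ge jz)
=-\sup_{p\ge0}\big(pz-\log\E[e^{pY_1}]\big).\label{cramer}
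\end{align}

\begin{lemma}[lower bounds]\label{lemlower}
If $x>0$ and $t_n=x\log n+O(1)$, then
\begin{align}
\liminf_{n\to\infty}\frac{\log\P(\sigma_n^k(\rho)>t_n)}{\log n}
&\ge-\sup_{y\ge0}\big(x\Phi_\rho(y)-y\big),\label{dustlow1}\\
\liminf_{n\to\infty}\frac{\log\P(\sigma_n^k(\rho)\le t_n)}{\log n}
&\ge-\sup_{y\le0}\big(x\Phi_\rho(y)-y\big).\label{dustlow2}
\end{align}
\end{lemma}

\begin{proof}
Let $j:=\lceil t_n/x\rceil=\log n+O(1)$. On $\{S_{xj}\le j\}$ we have
$e^{-S_{t_n}}\ge e^{-j}\ge c/n$ for a constant $c>0$. Since
$\mathrm{Bin}(n,c/n)$ converges to a Poisson law, \eqref{binomial} gives
$\P(D_{t_n}\ge k)\ge c'\,\P(S_{xj}\le j)$ for some $c'>0$ and all large $n$.
Now \eqref{cramer}, with $Y_i=-(S_{xi}-S_{x(i-1)})$ and $z=-1$, yields
\eqref{dustlow1}.

Next let $j:=\lfloor t_n/x\rfloor$. On $\{S_{xj}\ge j\}$ we have
$e^{-S_{t_n}}\le C/n$, so in the same way
$\P(D_{t_n}<k)\ge c''\,\P(S_{xj}\ge j)$ for some $c''>0$ and all large $n$.
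Apply \eqref{cramer} with $Y_i=S_{xi}-S_{x(i-1)}$ and $z=1$ to get
\eqref{dustlow2}.
\end{proof}

The next bound for the coalescent is crude when $j$ is large. We will need its
upper half only for bounded $j$.

\begin{lemma}[union bound]\label{lemunion}
For $j\ge k$ and $t\ge0$, we have
$e^{-\lambda_kt}\le\P(T_j^k>t)\le\binom jke^{-\lambda_kt}$.
\end{lemma}

\begin{proof}
The event $\{T_j^k>t\}$ occurs if and only if some $k$ of the integers
$1,\ldots,j$ lie in $k$ different blocks at time $t$. By consistency, this has
probability $e^{-\lambda_kt}$ for each choice of the $k$ integers.
\end{proof}

\subsection{Construction of a coupling}

At an event of the coalescent the selected blocks disappear, except for one
which absorbs the others. Set aside the first $m$ blocks. Whenever one of them
is selected it can serve as the survivor, and then the remaining blocks are
removed exactly as dust particles would be. This is the content of the
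following lemma.

\begin{lemma}\label{lemcoupling}
For $n,m\ge1$, one can build from a single Poisson point process a copy $N$ of
$(|\Pi^n_t|)_{t\ge0}$, a $\nu$-dust process $D$ and a $\nu_m$-dust process
$D'$, all started from $n$, such that
\begin{align}
D_t\le N_t\le m+D'_t\qquad\text{for all }t\ge0.\label{sandwich}
\end{align}
\end{lemma}

\begin{proof}
As in Pitman's construction \cite{pitman}, take a Poisson point process with
intensity $\dd s\,\nu(\dd r)$ and attach to each atom $(s,r)$ independent
Bernoulli$(r)$ variables $\xi_1,\ldots,\xi_{n+m}$. Discard the atoms whose
$\xi_i$ are all zero. The others arrive at the finite rate $\Phi(n+m)$. At
each of them, write $H_j:=\xi_1+\cdots+\xi_j$ and update
\begin{align*}
N&\mapsto N-(H_N-1)^+,\\
D&\mapsto D-H_D,\\
D'&\mapsto D'-\mathbf 1_{\{H_m\ge1\}}(H_{m+D'}-H_m).
\end{align*}
The chain $N$ jumps from $j$ to $j-i+1$ at rate $\binom ji\lambda_{j,i}$ for
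$2\le i\le j$, as $|\Pi^n|$ does. The chain $D$ has the rates
\eqref{dustrates} with $\rho=\nu$. Given $r$, the event $\{H_m\ge1\}$ has
probability $1-(1-r)^m$ and is independent of $(\xi_i)_{i>m}$. Hence $D'$ has
the rates \eqref{dustrates} with $\rho=\nu_m$.

The inequalities \eqref{sandwich} hold at time $0$. Suppose they hold just
before an atom. The map $f(j):=j-(H_j-1)^+$ is non-decreasing, so
\begin{align*}
D-H_D\le f(D)\le f(N)\le f(m+D')\le m+D'-\mathbf 1_{\{H_m\ge1\}}(H_{m+D'}-H_m).
\end{align*}
Thus they also hold just after it.
\end{proof}

\subsection{Proof of Theorem \ref{thmcomp}}

\begin{proof}
We work in the coupling of Lemma \ref{lemcoupling}, where
$\{T_n^k>t\}=\{N_t\ge k\}$. The Markov property at time $t$ and Lemma
\ref{lemunion} give
\begin{align*}
\P(T_n^k>t+s)\ge\P(N_t\ge k)\,e^{-\lambda_ks}\ge\P(D_t\ge k)\,e^{-\lambda_ks},
\end{align*}
which is \eqref{complow}.

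Let $\sigma$ be the first time at which $D'<k$. It is an almost surely finite
stopping time for the filtration $(\mathcal F_t)$ of the Poisson process, and
$N_\sigma\le m+k$ by \eqref{sandwich}. By the strong Markov property and Lemma
\ref{lemunion}, for $u\ge0$,
\begin{align*}
\P(T_n^k-\sigma>u\mid\mathcal F_\sigma)
\le1\wedge\Big(\tbinom{m+k}{k}e^{-\lambda_ku}\Big)=\P(e_k+c_m>u).
\end{align*}
The inequality between the outer terms also holds for $u<0$, where the last
term equals $1$. Taking $u=t-\sigma$ and integrating gives \eqref{compup}.
\end{proof}

\section{Large deviation principle for the absorption time}\label{secldp}

We first determine the two tails of $T_n^k$. We write $\Phi_m:=\Phi_{\nu_m}$.
By monotone convergence, $\Phi_m(y)\uparrow\Phi(y)$ for $y\ge0$ and
$\Phi_m(y)\downarrow\Phi(y)$ for $y\le0$. The elementary properties of $I_k$
that we use are listed in Lemma \ref{lemrate}.

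\begin{prop}\label{proptails}
As $n\to\infty$,
\begin{align}
\P(T_n^k>x\log n)&=n^{-I_k(x)+o(1)}&&\text{if }x>1/\mu,\label{righttail}\\
\P(T_n^k\le x\log n)&=n^{-I_k(x)+o(1)}&&\text{if }0<x<1/\mu.\label{lefttail}
\end{align}
\end{prop}

\begin{proof}
\textit{Upper bound in \eqref{righttail}.} Fix $y\in[0,y_k]$ and $m\ge1$, and
put $\theta:=\Phi_m(y)$. Then $0\le\theta\le\Phi_m(y_k)<\Phi(y_k)=\lambda_k$.
The bound $\P(\sigma_n^k(\nu_m)>t)\le n^ye^{-\theta t}$ from \eqref{dustup1}
is trivially true for $t<0$ as well. So \eqref{compup} gives
\begin{align*}
\P(T_n^k>x\log n)\le\E\big[n^ye^{-\theta(x\log n-e_k-c_m)}\big]
=\frac{\lambda_ke^{\theta c_m}}{\lambda_k-\theta}\;n^{-(x\Phi_m(y)-y)}.
\end{align*}
Take logarithms, divide by $\log n$, and let $n\to\infty$ and then
$m\to\infty$. Optimizing over $y$ gives the bound, by Lemma \ref{lemrate}(i).

\textit{Lower bound in \eqref{righttail}.} Let $u:=x\wedge x_k$. Apply
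\eqref{complow} with $t=u\log n$ and $s=(x-u)\log n$. By \eqref{dustlow1} and
Lemma \ref{lemrate}(ii),
\begin{align*}
\liminf_{n\to\infty}\frac{\log\P(T_n^k>x\log n)}{\log n}
\ge-I_k(u)-\lambda_k(x-u)=-I_k(x).
\end{align*}

\textit{Upper bound in \eqref{lefttail}.} With $s=0$, \eqref{complow} says
that $\P(T_n^k\le t)\le\P(\sigma_n^k(\nu)\le t)$. Apply \eqref{dustup2} and
optimize over $y\le0$, using Lemma \ref{lemrate}(i).

\textit{Lower bound in \eqref{lefttail}.} By \eqref{compup},
\begin{align*}
\P(T_n^k\le x\log n)\ge\P(e_k\le1)\,\P\big(\sigma_n^k(\nu_m)\le x\log n-c_m-1\big).
\end{align*}
By \eqref{dustlow2}, the right-hand side is at least $n^{-M_m+o(1)}$, where
$M_m:=\sup_{y\le0}(x\Phi_m(y)-y)$. It remains to check that
$\inf_mM_m\le I_k(x)$. Let $c<\inf_mM_m$. The sets
$\{y\le0:x\Phi_m(y)-y\ge c\}$ are non-empty and decrease with $m$. They are
closed by Fatou's lemma, and bounded because $-\Phi_m(y)$ grows at least
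exponentially as $y\to-\infty$. So they have a common point $y$, and
$I_k(x)\ge x\Phi(y)-y\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeneral}]
Write $X_n:=T_n^k/\log n\ge0$. We combine Proposition \ref{proptails} with the
continuity and monotonicity of $I_k$ given by Lemma \ref{lemrate}(iii), which
also shows that $I_k$ is a good rate function.

Let $F$ be closed. If $1/\mu\in F$, then \eqref{ldpupper} is trivial.
Otherwise let $u:=\max(F\cap[0,1/\mu])$ and $v:=\min(F\cap[1/\mu,\infty))$.
For $u<u'<1/\mu<v'<v$,
\begin{align*}
\P(X_n\in F)\le\P(X_n\le u')+\P(X_n>v')=n^{-I_k(u')+o(1)}+n^{-I_k(v')+o(1)},
\end{align*}
where a term is omitted if the corresponding part of $F$ is empty. Letting
$u'\downarrow u$ and $v'\uparrow v$ proves \eqref{ldpupper}.

Let $G$ be open and $x\in G$. If $x>1/\mu$, choose $v>x$ with
$[x,v]\subset G$. Since $I_k(v)>I_k(x)$,
\begin{align*}
\P(X_n\in G)\ge\P(X_n>x)-\P(X_n>v)=n^{-I_k(x)+o(1)}.
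\end{align*}
If $0<x<1/\mu$, choose $u\in(0,x)$ with $[u,x]\subset G$. Then
$\P(X_n\le x)-\P(X_n\le u)$ gives the same bound. So the left-hand side of
\eqref{ldplower} is at least $-I_k(x)$ for all $x\in G\cap(0,\infty)$ other
than $1/\mu$. This extends to $x\in G\cap\{0,1/\mu\}$ by continuity, and it is
trivial for $x<0$. Hence \eqref{ldplower} holds.
\end{proof}

\appendix
\section{}

\subsection{The rate function}\label{apprate}

Write $h_x(y):=x\Phi(y)-y$, with $h_x(y):=-\infty$ where $\Phi(y)=-\infty$.

\begin{lemma}\label{lemrate}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] We have $I_k(x)=\sup_{y\le0}h_x(y)$ if $0\le x\le1/\mu$, and
$I_k(x)=\sup_{0\le y\le y_k}h_x(y)$ if $x\ge1/\mu$.
\item[(ii)] We have $I_k(x)=\sup_{y\in\R}h_x(y)$ if $0\le x\le x_k$, and
$I_k(x)=I_k(x_k)+\lambda_k(x-x_k)$ if $x\ge x_k$.
\item[(iii)] The map $I_k:[0,\infty)\to[0,\infty]$ is continuous, and finite
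on $(0,\infty)$. It decreases strictly to $0$ on $[0,1/\mu]$ and increases
strictly to $\infty$ on $[1/\mu,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $h_x$ is concave, with $h_x(0)=0$, $h_x'(0)=\mu x-1$ and
$h_x'(y_k)=x/x_k-1$. The sign of $h_x'(0)$ gives (i), and shows that
$I_k\ge0$ with equality only at $1/\mu$. The sign of $h_x'(y_k)$ gives (ii):
the constraint $y\le y_k$ has no effect if $x\le x_k$, and
$I_k(x)=h_x(y_k)=x\lambda_k-y_k$ if $x\ge x_k$.

For $x>0$ we have $h_x(y)\to-\infty$ as $y\to-\infty$, since $-\Phi(y)$ grows
at least exponentially. Thus $I_k(x)<\infty$. As a supremum of affine
functions, $I_k$ is convex and lower semicontinuous on $[0,\infty)$, hence
continuous there. The rest of (iii) holds because $I_k$ is convex and
non-negative, with a single zero.
\end{proof}

\subsection{The Beta case}\label{appbeta}

Let $\Lambda=\beta_{a,b}$ with $a>1$ and $b>0$. Then
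\begin{align*}
\Phi(y)=\int_0^1\big(1-(1-r)^y\big)\,r^{a-3}(1-r)^{b-1}\,\dd r
\end{align*}
is finite exactly when $y>-b$, and it tends to $-\infty$ as $y\downarrow-b$.
Fix $y>-b$. For $a>2$ the integral is a difference of Beta functions,
$B(a-2,b)-B(a-2,b+y)$, which equals $L_{a,b}(y)$. The integral is holomorphic
in $a$ on $\{\operatorname{Re}a>1\}$. So the identity $\Phi(y)=L_{a,b}(y)$
extends to $a\in(1,2)$ by analytic continuation, and to $a=2$ by letting
$a\to2$.

Consequently $\zeta_{a,b}=\Phi^{-1}$ on the range of $\Phi$, and
$\zeta_{a,b}'(\lambda_k)=1/\Phi'(y_k)$. The substitution $\theta=\Phi(y)$
gives $\mathcal I_{a,b}(x)=\sup_{y>-b}(x\Phi(y)-y)$, which is infinite for
$x<0$. By Lemma \ref{lemrate}(ii), $\mathcal I^k_{a,b}=I_k$.

\end{document}
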